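\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}

\title{On the action formula for the Painlev\'e tau functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Its and Prokhorov showed that, for the six Painlev\'e equations and for the Schlesinger system, the extended Jimbo--Miwa--Ueno form is a constant multiple of the classical action differential plus an explicit exact form. We give a short proof, with all formal monodromy exponents and gauge parameters allowed to vary. A triangular factorization expresses the form through one solution of a scalar Riccati equation. The Hamiltonian and the exact term then come from at most two Laurent coefficients of the determinant of the Lax matrix or, for Painlev\'e VI, from the residue theorem.
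\end{abstract}

\section{Introduction}

Let $A(z)$ be a traceless $N\times N$ matrix of rational functions, and let $a_1,\dots,a_n$ and $a_\infty=\infty$ be the singular points of the system
\[
\Phi'=A(z)\Phi,\qquad {}'=\partial_z .
\]
We use the local parameter $\zeta=z-a_\nu$ at a finite point and $\zeta=1/z$ at infinity. As in \cite{JMU}, the leading coefficient of $A$ at each singular point is assumed to have distinct eigenvalues, distinct modulo $\mathbb Z$ if the point is Fuchsian. There is then a formal solution $G^{(\nu)}(z)e^{\Theta_\nu(z)}$. Here $G^{(\nu)}$ is an invertible power series in $\zeta$. The matrix $\Theta_\nu$ is diagonal and traceless, and each of its entries is a polynomial in $1/\zeta$ without constant term plus a multiple of $\ln\zeta$. The coefficients of $\ln\zeta$ are the \emph{formal monodromy exponents}. With the index $\nu$ suppressed,
\begin{equation}\label{Gz}
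G'=AG-G\Theta'.
\end{equation}
The series $G^{(\nu)}$ is determined by its constant term $G_\nu$, which diagonalizes the leading coefficient of $A$. We normalize $G_\infty=I$ and write $\mathcal A$ for the space of data $(A,G_1,\dots,G_n)$ under consideration.

The poles and the coefficients of the polynomial parts of the $\Theta_\nu$ are the \emph{times}. Differentiation in a time $t$ at fixed monodromy data is a vector field $X$ on $\mathcal A$, whose action we denote by a dot. By \cite{JMU}, it preserves the formal monodromy exponents, and there is one rational matrix $B(z)$, with poles only at the $a_\nu$, such that
\begin{equation}\label{Gt}
\dot G=BG-G\dot\Theta
\end{equation}
at every singular point. The tau function is defined by
\begin{equation}\label{tau}
\partial_t\ln\tau=-\sum_\nu\res_\nu\Tr\bigl(G^{-1}G'\dot\Theta\bigr),
\end{equation}
where $\res_\nu f$ is the residue of $f\,dz$ at $a_\nu$.

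Equation \eqref{tau} says nothing about the dependence of $\tau$ on the monodromy, which is needed to find the constant factors in its asymptotics. For this purpose Its, Lisovyy and Prokhorov \cite{ILP}, building on work of Malgrange and Bertola, introduced the \emph{extended Jimbo--Miwa--Ueno form}
\begin{equation}\label{omega}
\omega=\sum_\nu\omega_\nu,\qquad \omega_\nu=\res_\nu\Tr\bigl(A\,dG\,G^{-1}\bigr).
\end{equation}
Throughout, $d$ is the exterior derivative on $\mathcal A$ at fixed $z$.

Its and Prokhorov \cite{IP} conjectured that $d\omega$ is a constant multiple of the symplectic form, and that $\omega$ differs from the same multiple of the classical action differential by an explicit exact form. Their main result confirms this for all six Painlev\'e equations and for the Schlesinger system. Special cases of Painlev\'e III and II had appeared in \cite{IP16,ILP}. The case of Painlev\'e I is due to Lisovyy and Roussillon \cite{LR}, and that of the Schlesinger system to Malgrange \cite{Mal}; see also \cite{BK}.

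The proof in \cite{IP} computes the matrix coefficients of the series $G^{(\nu)}$, substitutes them into \eqref{omega} and simplifies. For Painlev\'e I this takes five matrices, with entries of degree up to five in the Hamiltonian, and four coefficients of the inverse series. For Painlev\'e VI the residues of $A$ must first be written out in the canonical coordinates. Direct computation is also the method of \cite{Hay}, for a system of rank three, and of \cite{ILTZ}, for Painlev\'e II. Prokhorov \cite{Pro} traced the relation between the tau function and the action to the quasi-homogeneity of the Hamiltonians. That argument concerns the solutions of the Hamiltonian system and does not itself evaluate the residues \eqref{omega}. The symplectic and Hamiltonian structures have been studied in much greater generality; see \cite{Boa,Yam,Kom,MOA}.

The aim of this paper is to prove the theorem of \cite{IP} without the matrix expansions. We show that for $N=2$ the form $\omega_\nu$ depends only on the first column of $G^{(\nu)}$, and that the answer can be read from the Riccati equation for this column. The cases are separated only to match the coordinates in which the theorem is stated. Hamilton's equations come out as a consequence, so the compatibility conditions of the Lax pairs need not be expanded either.

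The tools are familiar. Triangular factorization underlies the free-field form of geometric actions \cite{AS}, and Babich \cite{Bab} used it to construct Darboux coordinates for Fuchsian systems. Canonical coordinates for rational Lax matrices are obtained by residue calculations in \cite{AHH,BT}. Reading the Hamiltonian from a scalar equation goes back to Fuchs, Garnier and Okamoto \cite{Ok}. Our contribution is to apply these ideas to the one-form \eqref{omega}, including its exact part.

Section \ref{s2} states the theorem and proves the two lemmas on which it rests. Section \ref{s3} applies them to the individual equations. The Appendix proves the properties of $\omega$ that link it to the tau function.

\section{The extended Jimbo--Miwa--Ueno differential and the Riccati equation}\label{s2}

We use the same linear systems as \cite{IP}. They come from \cite{JM} and, for Painlev\'e I, from \cite{LR}, and they are written out in Section \ref{s3}. In the Painlev\'e cases $N=2$, and the coordinates on $\mathcal A$ are $p,q,t$ together with a pair $(k_\nu,\theta_\nu)$ for each singular point. Here $\pm\theta_\nu$ are the formal monodromy exponents and $k_\nu$ is a gauge parameter. The parameters $k_\infty,k_0,k_1,k_t$ are called $k,a,b,c$ in \cite{IP}; we also abbreviate $k=k_\infty$. For Painlev\'e I there are no such pairs, and the sums over them below are empty. The classical action differential is
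\[
\omega_{\rm cla}=p\,dq+\sum_\nu\ln k_\nu\,d\theta_\nu-H\,dt .
\]

\begin{theorem}[\cite{IP}]\label{main}
{\rm(a)} For each of the six Painlev\'e systems, with the Hamiltonian $H$ given in Section \ref{s3},
\begin{equation}\label{action}
\omega=\kappa\,(p\,dq-H\,dt)-\sum_\nu\theta_\nu\,d\ln k_\nu+dF
=\kappa\,\omega_{\rm cla}+d\Bigl(F-\sum_\nu\theta_\nu\ln k_\nu\Bigr).
\end{equation}
Here $\kappa=2$ for Painlev\'e I, $\kappa=1$ otherwise, and
\begin{align*}
F_{\rm I}&=\tfrac85tH-\tfrac45pq,&
F_{\rm IV}&=\tfrac12\bigl(tH-pq+\theta_0^2-\theta_\infty^2+\theta_\infty\bigr),\\
F_{\rm II}&=\tfrac13\bigl(2tH-pq-\theta_\infty^2+\theta_\infty\bigr),&
F_{\rm V}&=tH+\theta_0+\theta_1,\\
F_{\rm III}&=tH-\tfrac12t^2,&
F_{\rm VI}&=\theta_\infty .
\end{align*}
{\rm(b)} For the Schlesinger system, in the notation of Section \ref{schl},
\[
\omega=\sum_{\nu=1}^n\bigl(\Tr (P_\nu\,dQ_\nu)-H_\nu\,da_\nu\bigr).
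\]
\end{theorem}

These are identities between analytic forms, so it suffices to prove them at generic points of $\mathcal A$. Their dynamical meaning comes from the next lemma. It is known from \cite{JMU,ILP} and is not used in the proof of Theorem \ref{main}. A short proof is given in the Appendix.

\begin{lemma}\label{flow}
The isomonodromic vector field satisfies $\omega(X)=\partial_t\ln\tau$ and $\iota_X\,d\omega=0$.
\end{lemma}

\begin{corollary}\label{cor}
In the Painlev\'e cases the isomonodromic flow is
\begin{equation}\label{ham}
\dot q=\partial_pH,\qquad \dot p=-\partial_qH,\qquad \dot\theta_\nu=0,\qquad \dot k_\nu/k_\nu=-\partial_{\theta_\nu}H,
\end{equation}
and along it
\[
\frac{d\ln\tau}{dt}=\kappa\,(p\dot q-H)+\frac d{dt}\Bigl(F-\sum_\nu\theta_\nu\ln k_\nu\Bigr).
\]
The form $d\omega$ descends to the space of solutions, that is, of monodromy data. There it equals $\kappa\Omega$, where $\Omega=dp\wedge dq+\sum_\nu d\ln k_\nu\wedge d\theta_\nu$ is taken at any fixed $t$.
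\end{corollary}

\begin{proof}
By \eqref{action}, $d\omega=\kappa(\Omega-dH\wedge dt)$. Since $\dot t=1$, the equation $\iota_Xd\omega=0$ gives \eqref{ham}. It also shows that the closed form $d\omega$ descends along the flow. The formula for $\tau$ is \eqref{action} evaluated on $X$.
\end{proof}

We turn to the proof of the theorem. Write $[f]_j$ for the coefficient of $z^j$ in $f$, so that $\res_\infty f=-[f]_{-1}$. The operator $d$ takes power series in $\zeta$ to power series, even when $a_\nu$ varies. We shall often use that, at a finite point and at infinity alike,
\begin{equation}\label{rule}
\res_\nu(f_1'f_2)=0\qquad\text{for any power series $f_1,f_2$ in $\zeta$.}
\end{equation}
For $N=2$ put
\[
A=\begin{pmatrix}\alpha&\beta\\ \gamma&-\alpha\end{pmatrix},\qquad
\Delta=-\det A=\alpha^2+\beta\gamma,\qquad
\Theta_\nu=\vartheta_\nu\sigma_3,\qquad \sigma_3=\operatorname{diag}(1,-1).
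\]
In all our systems $\beta\not\equiv0$ and $\det G_\nu=1$. By \eqref{Gz}, $\det G^{(\nu)}\equiv1$. The matrix $G_\nu$ is fixed by the square of one nonzero entry, up to a sign which does not affect $\omega$.

\begin{lemma}\label{key}
Suppose that $(G_\nu)_{11}\ne0$. For $G=G^{(\nu)}$ and $\vartheta=\vartheta_\nu$ set
\[
g=G_{11},\qquad u=G_{21}/G_{11},\qquad y=\vartheta'+g'/g,\qquad w=y-\alpha .
\]
Then $w=\beta u$, and
\begin{align}
\omega_\nu&=\res_\nu\bigl(2\vartheta'\,d\ln g+\beta\,du\bigr)
=\res_\nu\bigl(2\vartheta'\,d\ln g+dw-w\,d\ln\beta\bigr),\label{local}\\
\Delta&=y^2+\beta u'=y^2+w'-w\beta'/\beta .\label{ric}
\end{align}
\end{lemma}

\begin{proof}
Factor $G$ into power series,
\[
G=LU,\qquad L=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad U=\begin{pmatrix}g&G_{12}\\0&1/g\end{pmatrix}.
\]
Then
\[
\Tr(A\,dG\,G^{-1})=\Tr(A\,dL\,L^{-1})+\Tr(G^{-1}AG\;U^{-1}dU).
\]
The first term is $\beta\,du$. In the second, $G^{-1}AG=\vartheta'\sigma_3+G^{-1}G'$, and $G^{-1}G'$ contributes no residue by \eqref{rule}. Since $\Tr(\sigma_3U^{-1}dU)=2\,d\ln g$, we obtain the first expression in \eqref{local}.

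The first column of \eqref{Gz} says that $y=\alpha+\beta u$ and $u'=\gamma-2\alpha u-\beta u^2$. Hence $w=\beta u$ and $y^2+\beta u'=\Delta$. Substituting $u=w/\beta$ gives the other two expressions.
\end{proof}

The irregular point at infinity can now be treated for five of the equations at once. Put
\[
D=\Delta-(\vartheta_\infty')^2,
\]
expanded at $z=\infty$.

\begin{lemma}\label{inf}
{\rm(a)} Let $\vartheta_\infty'=\lambda z^{r-1}+\mu t-\theta/z$, where $r\ge2$ and $\lambda\neq0$, $\mu$ are constants. Suppose that
\[
\beta=\beta_*z^{r-2}\bigl(1+s/z+O(z^{-2})\bigr),\quad\beta_*\ne0,\qquad
\vartheta_\infty'-\alpha=w_0+w_1/z+O(z^{-2}).
\]
Then, with $K=(\mu/\lambda)[D]_{r-3}$,
\begin{equation}\label{infa}
\omega_\infty=w_0\,ds+w_1\,d\ln\beta_*+t\,dK-\frac1r\,d\bigl(tK+w_0s+w_1-[D]_{-2}\bigr).
\end{equation}
{\rm(b)} If $\vartheta_\infty'=t/2-\theta/z$, then $\omega_\infty=t\,dK$ with $K=[D]_{-2}/t$.
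\end{lemma}

\begin{proof}
Write $\ln g=\sum_{j\ge1}c_jz^{-j}$. Since $g'/g=O(z^{-2})$, equation \eqref{ric} becomes
\begin{equation}\label{ricinf}
D=2\vartheta_\infty'\,g'/g+\beta u'+O(z^{-4}).
\end{equation}

(a) We have $w=w_0+w_1/z+O(z^{-2})$, so \eqref{local} gives
\[
\omega_\infty=-2\lambda\,dc_r-2\mu t\,dc_1-dw_1+w_1\,d\ln\beta_*+w_0\,ds .
\]
Also $\beta u'=w'-w\beta'/\beta=-(r-2)w_0z^{-1}+\bigl(w_0s-(r-1)w_1\bigr)z^{-2}+O(z^{-3})$. The coefficients of $z^{r-3}$ and $z^{-2}$ in \eqref{ricinf} are therefore
\[
[D]_{r-3}=-2\lambda c_1,\qquad [D]_{-2}=-2r\lambda c_r-2\mu tc_1+w_0s-(r-1)w_1 .
\]
The first relation says that $K=-2\mu c_1$. Eliminating $c_r$ by the second gives \eqref{infa}.

(b) Here both $\beta$ and $u$ are $O(1/z)$. So \eqref{local} gives $\omega_\infty=-t\,dc_1$, and \eqref{ricinf} gives $[D]_{-2}=-tc_1$.
\end{proof}

\section{Painlev\'e equations}\label{s3}

Each subsection begins with the linear system and the Hamiltonian of \cite{IP}. For Painlev\'e I--V, the last formula of the subsection becomes \eqref{action} after the substitution $t\,dH=d(tH)-H\,dt$.

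\subsection{Painlev\'e II}
The only singular point is $z=\infty$, and
\begin{gather*}
\alpha=z^2+p+\frac t2,\qquad \beta=k(z-q),\qquad \gamma=-\frac2k(pz+pq+\theta_\infty),\qquad
\vartheta_\infty'=z^2+\frac t2-\frac{\theta_\infty}z,\\
H=\frac{p^2}2+pq^2+\frac{tp}2+\theta_\infty q .
\end{gather*}
We find $\Delta=(z^2+t/2)^2-2\theta_\infty z+2H$, so $D=2H+t\theta_\infty/z-\theta_\infty^2/z^2$. Lemma \ref{inf}(a) applies with
\[
r=3,\qquad K=H,\qquad \beta_*=k,\qquad s=-q,\qquad w_0=-p,\qquad w_1=-\theta_\infty,
\]
and gives
\[
\omega=p\,dq-\theta_\infty\,d\ln k+t\,dH-\tfrac13\,d\bigl(tH+pq-\theta_\infty+\theta_\infty^2\bigr).
\]

\subsection{Painlev\'e I}
With $e=4qz^2+2q^2+t$ and $f=2pz+\frac1{2z}$, the data are
\[
\alpha=4z^4+2q^2+t,\qquad \beta=-e-f,\qquad \gamma=e-f,\qquad \vartheta_\infty'=4z^4+t,\qquad
H=\frac{p^2}2-2q^3-tq .
\]
The point $z=0$ is resonant. By the convention of \cite{LR,IP}, it is left out of \eqref{Gt}--\eqref{omega}, so that $\omega=\omega_\infty$. From $\Delta=\alpha^2-e^2+f^2$ we get $D=8Hz^2+2p-t^2+\frac1{4z^2}$. Lemma \ref{inf}(a) applies with
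\[
r=5,\qquad K=2H,\qquad \beta_*=-4q,\qquad s=\frac p{2q},\qquad w_0=-2q^2,\qquad w_1=0.
\]
Since $w_0\,ds=2p\,dq-d(pq)$, it gives
\[
\omega=2p\,dq+2t\,dH-\tfrac15\,d\bigl(2tH+4pq\bigr).
\]

\subsection{Painlev\'e III}
Both $0$ and $\infty$ are irregular. With $\rho=\theta_0+\theta_\infty$, the data are
\begin{gather*}
\alpha=\frac t2-\frac{\theta_\infty}z+\frac{p-t/2}{z^2},\qquad
\beta=-\frac{kt(1+qz)}{z^2},\qquad
\gamma=\frac{pq(t-p)+t\rho-2\theta_\infty p}{ktz}+\frac{p(p-t)}{ktz^2},\\
\vartheta_\infty'=\frac t2-\frac{\theta_\infty}z,\qquad
\vartheta_0'=-\frac t{2z^2}+\frac{\theta_0}z,\qquad (G_0)_{11}^2=\frac k{k_0},\\
tH=2p^2q^2+p\bigl(2t-2tq^2+(4\theta_\infty-1)q\bigr)-2t\rho q+\theta_\infty^2-\theta_0^2 .
\end{gather*}
We need one coefficient of the Laurent polynomial $\Delta$:
\[
[\Delta]_{-2}=\theta_\infty^2+t\Bigl(p-\frac t2\Bigr)-q\bigl(pq(t-p)+t\rho-2\theta_\infty p\bigr)
=\tfrac12\bigl(tH-t^2+pq+\theta_0^2+\theta_\infty^2\bigr).
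\]
At $z=0$ we have $\ln g=\frac12\ln(k/k_0)+cz+O(z^2)$ for some $c$, and $w=-p/z^2+\rho/z+O(1)$. Thus \eqref{local} gives
\begin{align*}
\omega_0&=\theta_0\,d\ln(k/k_0)-t\,dc+d\rho-\rho\,d\ln(kt)+p\,dq\\
&=p\,dq-\theta_\infty\,d\ln k-\theta_0\,d\ln k_0+t\,d\Bigl(\frac{\rho-tc}t\Bigr).
\end{align*}
The coefficient of $z^{-2}$ in \eqref{ric} is $[\Delta]_{-2}=\theta_0^2-tc+\rho+pq$, which determines $\rho-tc$. By Lemma \ref{inf}(b), $\omega_\infty=t\,dK$ with $tK=[\Delta]_{-2}-\theta_\infty^2$. Hence $\rho-tc+tK=tH-t^2$, and
\begin{equation}\label{p3}
\omega=p\,dq-\theta_\infty\,d\ln k-\theta_0\,d\ln k_0+t\,dH-t\,dt .
\end{equation}

\subsection{Painlev\'e IV}
Here $z=0$ is Fuchsian. With $x=pq-\frac14q(q+2t)$, the data are
\begin{gather*}
\alpha=z+t+\frac xz,\qquad \beta=k\Bigl(1-\frac q{2z}\Bigr),\qquad
\gamma=\frac2k\Bigl(\frac{x^2-\theta_0^2}{qz}-x-\theta_\infty\Bigr),\\
\vartheta_\infty'=z+t-\frac{\theta_\infty}z,\qquad \vartheta_0'=\frac{\theta_0}z,\qquad
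(G_0)_{11}^2=\frac{kq}{4\theta_0k_0},\\
H=2p^2q-\frac18q(q+2t)^2+\theta_\infty(q+2t)-\frac q2-\frac{2\theta_0^2}q .
\end{gather*}
We find $D=K/z+(\theta_0^2-\theta_\infty^2)/z^2$, where
\[
K=(x+\theta_\infty)(q+2t)+\frac{2(x^2-\theta_0^2)}q=H+\frac q2 .
\]
At infinity use Lemma \ref{inf}(a), with $r=2$, $\beta_*=k$, $w_0=0$ and $w_1=-x-\theta_\infty$. At zero use \eqref{local}, with $w=(\theta_0-x)/z+O(1)$. The results are
\begin{align*}
\omega_\infty&=-(x+\theta_\infty)\,d\ln k+t\,dK-\tfrac12\,d\bigl(tK-x-\theta_\infty-\theta_0^2+\theta_\infty^2\bigr),\\
\omega_0&=x\,d\ln(kq)-dx-\theta_0\,d\ln k_0 .
\end{align*}
Since $x\,d\ln q+t\,dK=p\,dq+t\,dH-d(q^2/8)$ and $tK+x=tH+pq-q^2/4$, their sum is
\[
\omega=p\,dq-\theta_\infty\,d\ln k-\theta_0\,d\ln k_0+t\,dH-\tfrac12\,d\bigl(tH+pq-\theta_\infty-\theta_0^2+\theta_\infty^2\bigr).
\]

\subsection{Painlev\'e V}
Here $0$ and $1$ are Fuchsian. With $x=pq+\theta_1$, the data are
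\begin{gather*}
\alpha=\frac t2-\frac{x+\theta_\infty}z+\frac x{z-1},\qquad
\frac\beta k=\frac{x+\theta_\infty-\theta_0}z-\frac{q(x+\theta_1)}{z-1},\qquad
k\gamma=-\frac{x+\theta_\infty+\theta_0}z+\frac p{z-1},\\
\vartheta_\infty'=\frac t2-\frac{\theta_\infty}z,\qquad \vartheta_0'=\frac{\theta_0}z,\qquad \vartheta_1'=\frac{\theta_1}{z-1},\qquad
(G_0)_{22}^2=-\frac{k_0}{4k\theta_0},\qquad (G_1)_{22}^2=\frac{k_1}{2k\theta_1},\\
tH=t(pq+\theta_1)+\bigl(pq(q-1)+2\theta_1q+\theta_0-\theta_1-\theta_\infty\bigr)\bigl(p(q-1)+\theta_0+\theta_1+\theta_\infty\bigr).
\end{gather*}
In \cite{IP} the last product is multiplied out. The two summands of $tH$ are the coefficients of $z^{-2}$ at infinity in $\alpha^2-(\vartheta_\infty')^2$ and in $\beta\gamma$. Hence $[D]_{-2}=tH$, and Lemma \ref{inf}(b) gives $\omega_\infty=t\,dH$.

The second columns of $G_0$ and $G_1$ are proportional to $(k,1)^T$ and $(kq,1)^T$. It is therefore convenient to apply Lemma \ref{key} with the matrix indices $1$ and $2$ interchanged. This gives
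\[
\omega_\nu=-\theta_\nu\,d\ln(G_\nu)_{22}^2+(\res_\nu\gamma)\,d\frac{(G_\nu)_{12}}{(G_\nu)_{22}},\qquad \nu=0,1,
\]
that is,
\[
\omega_0=d\theta_0-\theta_0\,d\ln k_0-(x+\theta_\infty)\,d\ln k,\qquad
\omega_1=d\theta_1-\theta_1\,d\ln k_1+x\,d\ln k+p\,dq .
\]
Adding the three contributions, we obtain
\[
\omega=p\,dq-\sum_\nu\theta_\nu\,d\ln k_\nu+t\,dH+d(\theta_0+\theta_1).
\]

\subsection{Painlev\'e VI}
Now $A=\sum_{\nu=0,1,t}A_\nu/(z-\nu)$, where $A_\nu=\theta_\nu G_\nu\sigma_3G_\nu^{-1}$ and $A_0+A_1+A_t=-\theta_\infty\sigma_3$. The coordinates are defined by
\[
\beta=\frac{k(z-q)}{z(z-1)(z-t)},\qquad p=\alpha(q),\qquad k_\nu=\frac{(G_\nu)_{12}}{(G_\nu)_{11}}\quad(\nu=0,1,t),
\]
and the Hamiltonian by
\begin{equation}\label{H6}
\frac{t(t-1)}{q-t}\,H=q(q-1)\Bigl(p^2+\frac p{q-t}\Bigr)+\theta_\infty(1-\theta_\infty)
+\frac{\theta_0^2}q-\frac{\theta_1^2}{q-1}+\theta_t^2\,\frac{t^2-q(2t-1)}{(q-t)^2}.
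\end{equation}

By \eqref{rule}, we may replace $\vartheta'$ by $y$ in \eqref{local}. With $\ell=\ln(g^2/\beta)$, this gives
\[
\omega_\nu=\res_\nu(dy+y\,d\ell)+\res_\nu(\alpha\,d\ln\beta-d\alpha).
\]
The last bracket is rational in $z$. Its only pole apart from the singular points is $z=q$, with residue $-p\,dq$. Therefore
\[
\omega=p\,dq+\sum_\nu\res_\nu(dy+y\,d\ell).
\]
At infinity $y=-\theta_\infty/z+O(z^{-2})$ and $d\ell=-d\ln k+O(1/z)$, so this point contributes $d\theta_\infty-\theta_\infty\,d\ln k$. At a finite point $y=\theta_\nu/\zeta+g'/g$ and $\res_\nu\beta=-2\theta_\nu k_\nu (G_\nu)_{11}^2$. Hence
\[
\ell=\ln\zeta-\ln(-2\theta_\nu k_\nu)+O(\zeta),\qquad d\ell=-\ell'\,da_\nu-d\ln(\theta_\nu k_\nu)+O(\zeta),
\]
and the point contributes $-\theta_\nu\,d\ln k_\nu-\res_\nu(y\ell')\,da_\nu$. Only the pole $t$ moves, so
\begin{equation}\label{p6}
\omega=p\,dq-\res_t(y\ell')\,dt-\sum_\nu\theta_\nu\,d\ln k_\nu+d\theta_\infty .
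\end{equation}

It remains to show that $\res_t(y\ell')=H$. By \eqref{ric}, the series $y'+y^2-y\beta'/\beta$ at the four singular points are expansions of one rational function,
\[
R=\Delta+\beta\,(\alpha/\beta)' .
\]
Since $\res_t(2yg'/g)=\res_ty^2$, we have $\res_t(y\ell')=\res_tR$. The same series show that $R=\theta_\nu^2\zeta^{-2}+O(\zeta^{-1})$ at $\nu=0,1,t$, and that $R=\theta_\infty(\theta_\infty-1)z^{-2}+O(z^{-3})$ at infinity. Put
\[
m(z)=\frac{z(z-1)}{z-q}=\frac k{(z-t)\beta}.
\]
The residues of $mR$ at $\infty$, $0$, $1$ and $t$ are
\[
\theta_\infty(1-\theta_\infty),\qquad \frac{\theta_0^2}q,\qquad \frac{\theta_1^2}{1-q},\qquad \theta_t^2\,m'(t)+m(t)\res_tR .
\]
At the remaining pole, integration by parts and $\Delta(q)=p^2$ give
\[
\res_{z=q}mR=\res_{z=q}m\Bigl(\Delta+\frac\alpha{z-t}\Bigr)=q(q-1)\Bigl(p^2+\frac p{q-t}\Bigr).
\]
The five residues add up to zero. This is equation \eqref{H6} with $\res_tR$ in place of $H$, and the proof of Theorem \ref{main}(a) is complete.

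\begin{remark}
The explicit values of $d\ln\tau/dt$ listed in \cite{IP} also follow. For Painlev\'e I, II, IV and V only infinity contributes to \eqref{tau}, and its contribution is the quantity $K$ of Lemma \ref{inf}. This gives $2H$, $H$, $H+q/2$ and $H$, respectively. For III and VI, evaluate \eqref{p3} and \eqref{p6} on $X$ using \eqref{ham}. With $E=p\,\partial_p+\sum_\nu\theta_\nu\partial_{\theta_\nu}$, Euler's identity gives
\[
EH+t\,\partial_tH-t=H+\frac{pq}t-t\quad\text{(III)},\qquad
EH-H=H-\frac{pq(q-1)+\theta_\infty(q-t)}{t(t-1)}\quad\text{(VI)}.
\]
By \eqref{ham}, the terms added to $H$ in cases III, IV and VI are the time derivatives of
\[
\frac14\ln\frac{k_0}k-\frac{\theta_0+\theta_\infty}2\ln t-\frac{t^2}2,\qquad
-\frac12\ln k-\frac{t^2}2,\qquad -\frac12\ln\frac{k(q-t)}{t(t-1)} .
\]
So $H\,dt$ itself also differs from the action differential by a total differential along solutions.
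\end{remark}

\subsection{The Schlesinger system}\label{schl}
This case was already short \cite{Mal,BK}, and we include it for completeness. Let $N$ be arbitrary and $A=\sum_{\nu=1}^nA_\nu/(z-a_\nu)$, where $A_\nu=G_\nu\Lambda_\nu G_\nu^{-1}$ and $\Theta_\nu=\Lambda_\nu\ln\zeta$. Put
\[
Q_\nu=G_\nu\Lambda_\nu,\qquad P_\nu=G_\nu^{-1},\qquad
H_\nu=\sum_{\mu\ne\nu}\frac{\Tr (A_\mu A_\nu)}{a_\nu-a_\mu}=\frac12\res_\nu\Tr A^2 .
\]
At infinity both $A$ and $dG$ are $O(1/z)$, so $\omega_\infty=0$. At $a_\nu$ we have $dG=dG_\nu-G'\,da_\nu+O(\zeta)$, so
\[
\omega_\nu=\Tr(\Lambda_\nu G_\nu^{-1}dG_\nu)-\res_\nu\Tr(AG'G^{-1})\,da_\nu .
\]
The first term is $\Tr(P_\nu\,dQ_\nu)$, because $\Tr\Lambda_\nu=0$. By \eqref{Gz}, the trace of $(A-G'G^{-1})^2$ equals $\zeta^{-2}\Tr\Lambda_\nu^2$ and has no residue. Hence $\res_\nu\Tr(AG'G^{-1})=H_\nu$, which proves Theorem \ref{main}(b).

To see that this form is an action differential, regard the entries of $P_\nu,Q_\nu$ as free variables, with $A_\nu=Q_\nu P_\nu$ and symplectic form $\sum_\nu\Tr(dP_\nu\wedge dQ_\nu)$. At fixed poles, $dH_\mu=\sum_\nu\Tr(C_{\mu\nu}\,dA_\nu)$, where
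\[
C_{\mu\nu}=\frac{A_\mu}{a_\mu-a_\nu}\quad(\nu\ne\mu),\qquad C_{\mu\mu}=\sum_{\nu\ne\mu}\frac{A_\nu}{a_\mu-a_\nu}.
\]
Hamilton's equations are therefore $\partial_{a_\mu}Q_\nu=C_{\mu\nu}Q_\nu$ and $\partial_{a_\mu}P_\nu=-P_\nu C_{\mu\nu}$. They say that $\Lambda_\nu=P_\nu Q_\nu$ is constant and $\partial_{a_\mu}G_\nu=C_{\mu\nu}G_\nu$, which are the deformation equations of \cite{JMU}. The statements about $d\omega$ and $\tau$ follow from Lemma \ref{flow}, as in Corollary \ref{cor}.

\section{Appendix. Proof of Lemma \ref{flow}}

Write $\langle M\rangle=\sum_\nu\res_\nu\Tr M$, and let the dot denote the Lie derivative along $X$ at fixed $z$. Both $d$ and the dot commute with $\langle\,\cdot\,\rangle$, since a $z$-derivative has no residue. We first note that
\begin{equation}\label{zero}
\langle AB\rangle=\langle A\,dB\rangle=0,\qquad \langle\Theta'\dot\Theta\rangle=\langle\Theta'\,d\dot\Theta\rangle=0 .
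\end{equation}
The first pair is the residue theorem. For Painlev\'e I we must also check that the omitted point $z=0$ has no residue. In that case \cite{LR}
\[
B=z\sigma_3+\frac qzJ,\qquad [A]_0=(2q^2+t)J,\qquad J=\begin{pmatrix}1&-1\\1&-1\end{pmatrix},
\]
so both residues at zero are multiples of $\Tr J^2=0$. For the second pair, recall that $X$ preserves the formal monodromy exponents. Thus $\dot\Theta$ and $d\dot\Theta$ are polynomials in $1/\zeta$ without constant term. So is $\partial_\zeta\Theta$, and the products have no term in $\zeta^{-1}$.

By \eqref{Gt}, \eqref{Gz} and \eqref{zero},
\[
\omega(X)=\langle AB\rangle-\langle G^{-1}AG\,\dot\Theta\rangle=-\langle G^{-1}G'\dot\Theta\rangle=\partial_t\ln\tau .
\]

Next put $\eta=G^{-1}dG$. By \eqref{Gz} and \eqref{rule}, $\omega=\langle\Theta'\eta\rangle$. By \eqref{Gt},
\[
\dot\eta=G^{-1}dB\,G-d\dot\Theta+[\dot\Theta,\eta].
\]
The matrices $\Theta'$ and $\dot\Theta$ commute, and $G\Theta'G^{-1}=A-G'G^{-1}$. Hence \eqref{zero} gives
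\[
\dot\omega=\langle\dot\Theta'\eta\rangle-\langle G'G^{-1}dB\rangle .
\]
On the other hand, $G^{-1}BG-\dot\Theta=G^{-1}\dot G$ is a power series. So \eqref{rule} gives $\omega(X)=-\langle G'G^{-1}B\rangle$ and $\langle\eta'G^{-1}BG\rangle=\langle\eta'\dot\Theta\rangle$. Since $d(G'G^{-1})=G\eta'G^{-1}$, we obtain
\[
d\bigl(\omega(X)\bigr)=-\langle\dot\Theta\eta'\rangle-\langle G'G^{-1}dB\rangle .
\]
Cartan's formula now yields $\iota_Xd\omega=\dot\omega-d(\omega(X))=\langle(\dot\Theta\eta)'\rangle=0$. \qed

\begin{thebibliography}{ILTZ}\small

\bibitem[AHH]{AHH} M. R. Adams, J. Harnad, J. Hurtubise, \emph{Darboux coordinates and Liouville--Arnold integration in loop algebras}, Comm. Math. Phys. 155 (1993); arXiv:hep-th/9210089.

\bibitem[AS]{AS} A. Alekseev, S. Shatashvili, \emph{Path integral quantization of the coadjoint orbits of the Virasoro group and 2-d gravity}, Nucl. Phys. B 323 (1989), 719--733.

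\bibitem[Bab]{Bab} M. V. Babich, \emph{Rational symplectic coordinates on the space of Fuchs equations, $m\times m$-case}, arXiv:0807.1958.

\bibitem[BK]{BK} M. Bertola, D. Korotkin, \emph{Tau-functions and monodromy symplectomorphisms}, Comm. Math. Phys. 388 (2021); arXiv:1910.03370.

\bibitem[Boa]{Boa} P. Boalch, \emph{Symplectic manifolds and isomonodromic deformations}, Adv. Math. 163 (2001), 137--205.

\bibitem[BT]{BT} O. Babelon, M. Talon, \emph{The symplectic structure of rational Lax pair systems}, arXiv:solv-int/9812009.

\bibitem[Hay]{Hay} N. Hayford, \emph{The Ising model coupled to 2D gravity: higher-order Painlev\'e equations/the $(3,4)$ string equation}, arXiv:2405.03260.

\bibitem[ILP]{ILP} A. Its, O. Lisovyy, A. Prokhorov, \emph{Monodromy dependence and connection formulae for isomonodromic tau functions}, Duke Math. J. 167 (2018); arXiv:1604.03082.

\bibitem[ILTZ]{ILTZ} N. Iorgov, O. Lisovyy, N. Tamarin, Yu. Zhuravlov, \emph{Painlev\'e II connection problem revisited}, arXiv:2610.28227.

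\bibitem[IP16]{IP16} A. Its, A. Prokhorov, \emph{Connection problem for the tau-function of the sine-Gordon reduction of Painlev\'e-III equation via the Riemann--Hilbert approach}, Int. Math. Res. Not. (2016).

\bibitem[IP]{IP} A. Its, A. Prokhorov, \emph{On some Hamiltonian properties of the isomonodromic tau functions}, arXiv:1803.04212.

\bibitem[JM]{JM} M. Jimbo, T. Miwa, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. II}, Physica D 2 (1981), 407--448.

\bibitem[JMU]{JMU} M. Jimbo, T. Miwa, K. Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients. I}, Physica D 2 (1981), 306--352.

\bibitem[Kom]{Kom} A. Komyo, \emph{Description of generalized isomonodromic deformations of rank-two linear differential equations using apparent singularities}, Publ. RIMS 60 (2024), 185--269.

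\bibitem[LR]{LR} O. Lisovyy, J. Roussillon, \emph{On the connection problem for Painlev\'e I}, J. Phys. A 50 (2017), 255202.

\bibitem[Mal]{Mal} B. Malgrange, \emph{D\'eformations isomonodromiques, forme de Liouville, fonction $\tau$}, Ann. Inst. Fourier 54 (2004), 1371--1392.

\bibitem[MOA]{MOA} O. Marchal, N. Orantin, M. Alameddine, \emph{Hamiltonian representation of isomonodromic deformations of general rational connections on $\mathfrak{gl}_2(\mathbb C)$}, arXiv:2212.04833.

\bibitem[Ok]{Ok} K. Okamoto, \emph{Polynomial Hamiltonians associated with Painlev\'e equations. I}, Proc. Japan Acad. Ser. A 56 (1980), 264--268.

\bibitem[Pro]{Pro} A. Prokhorov, \emph{Connection problem for Painlev\'e tau functions}, Ph.D. thesis, Purdue University, 2019.

\bibitem[Yam]{Yam} D. Yamakawa, \emph{Fundamental two-forms for isomonodromic deformations}, J. Integrable Syst. 4 (2019).

\end{thebibliography}
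\end{document}
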